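\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\title{Space crossing numbers and bisection width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\F}{\mathbb{F}_2}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\veps}{\varepsilon}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\rcrn}{lin-cr}
\DeclareMathOperator{\ssqd}{ssqd}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph of bisection width $b$, drawn in $\R^3$ in general position,
has $\Omega(b^4)$ space crossings, unless $b^2$ is at most a constant times the sum
of the squared degrees. For such drawings this answers a question of Bukh and Hubard.
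By the same method we extend their space crossing lemma to a stronger bound for
graphs without dense subgraphs. For arbitrary drawings both results hold up to
logarithmic factors.
\end{abstract}

\section*{Introduction}
We consider finite simple graphs, and write $c$ and $C$ for positive constants.
Suppose a graph $G=(V,E)$ is drawn in $\R^3$, with continuous curves as edges.
Following Bukh and Hubard \cite{bh}, we call four vertex-disjoint edges, taken together
with a line meeting all of them, a \emph{space crossing}. The minimum number of space
crossings over all drawings is $\crn_4(G)$, and the minimum over straight-line
drawings is $\rcrn_4(G)$. The main theorem of \cite{bh} is the space crossing lemma
\begin{equation}\label{eq_bh}
\crn_4(G)\geq c\frac{\abs{E}^6}{\abs{V}^4\log^2\abs{V}}\qquad\text{whenever }\abs{E}\geq C\abs{V}.
\end{equation}
Up to the logarithm, this is the square of the classical lower bound \cite{acns,leighton} on
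the planar crossing number $\crn(G)$.

With or without the logarithm, \eqref{eq_bh} is far from the truth for most sparse graphs,
since it uses nothing but the numbers of vertices and edges. In the plane the remedy is
the bisection width inequality \cite{leighton,pss,sv},
\begin{equation}\label{eq_planar}
b(G)^2\leq C\crn(G)+C\ssqd(G),\qquad\text{where }\ssqd(G)=\sum_{v\in V}\deg(v)^2.
\end{equation}
Here $b(G)$ is the least number of edges between two complementary sets of at least
$\abs{V}/3$ vertices each (and zero if $\abs V=1$). Bukh and Hubard asked for a spatial analogue of
\eqref{eq_planar}. They proved a bound of the desired strength for straight-line
drawings of pseudo-random graphs \cite[Theorem~4]{bh}.

Call a drawing \emph{non-degenerate} if no line meeting four vertex-disjoint edges meets
a fifth edge. This is the counterpart of the planar convention that forbids three edges through one
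crossing. Let $\crn_4^*(G)$ be the minimum number of space crossings in a
non-degenerate drawing. Then
\begin{equation}\label{eq_compare}
\crn_4(G)\leq\crn_4^*(G)\leq\min\Bigl\{\binom{\crn(G)}{2},\ 2\rcrn_4(G)\Bigr\}.
\end{equation}
The first upper bound comes, as in \cite{bh}, from an optimal planar drawing placed on a sphere.
For the second, perturb the vertices slightly. No new quadruple of edges acquires a transversal, while four
generic segments have at most two transversals, and these miss the other edges.
Our main result is the following.

\begin{theorem}[Proof is on p.~\pageref{pf_bisect}]\label{thm_bisect}
Every graph $G$ satisfies
\[
b(G)^2\leq C\sqrt{\crn_4^*(G)}+C\ssqd(G)
\qquad\text{and}\qquad
b(G)^2\leq C\log^2\abs{V}\sqrt{\crn_4(G)}+C\ssqd(G).
\]
\end{theorem}
By \eqref{eq_compare}, the first inequality contains \eqref{eq_planar}, and it holds also for $\rcrn_4$.
It shows that $\crn_4^*=\Theta(\abs V^4)$ for bounded-degree expanders, where \eqref{eq_bh} gives less
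than $\abs V^2$, and that $\crn_4^*=\Theta(k^8)$ for the $k\times k\times k$ grid.

The next theorem strengthens \eqref{eq_bh} directly. Its planar prototype is due to Pach, Spencer and
T\'oth \cite{pst}, and in the full range of $\abs E$ to Chen and Ma \cite{cm}.
\begin{theorem}[Proof is on p.~\pageref{pf_sparse}]\label{thm_sparse}
For all $A>0$ and $0<\alpha\leq 1$ there are $c,C>0$ with the following property. If $\abs E\geq C\abs V$, and
for every $s$ all $s$-vertex subgraphs of $G$ have at most $As^{1+\alpha}$ edges, then
\[
\crn_4^*(G)\geq c\frac{\abs{E}^{4+2/\alpha}}{\abs{V}^{2+2/\alpha}}.
\]
The same bound, divided by $\log^4(\abs E/\abs V)$, holds for $\crn_4(G)$. If $\alpha=1$, no division is needed.
\end{theorem}
Every graph qualifies with $A=\alpha=1$, which gives \eqref{eq_bh} without the logarithm. For $C_4$-free
graphs the bound is $c\abs E^8/\abs V^6$. By \eqref{eq_compare}, this order is attained by disjoint unions of
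extremal $C_4$-free graphs.

Finally, there are graphs with $\crn_4(G)=0$ and $\crn(G)$ arbitrarily large \cite[Proposition~1]{bh}.
We show that, apart from a degree term, $\crn_4(G)$ is nevertheless within a polylogarithmic factor of $\crn(G)^2$.
\begin{theorem}[Proof is on p.~\pageref{pf_converse}]\label{thm_converse}
Every graph $G$ satisfies
\[
\crn(G)\leq C\log^4\abs V\sqrt{\crn_4(G)}+C\log^2\abs V\,\ssqd(G).
\]
\end{theorem}

The bounds with logarithms come from multicommodity flows, in the manner of Kolman and
Matou\v{s}ek \cite{km}. Most of our work goes into avoiding the logarithms. We think of the space
crossings as the volume of the four-dimensional space of lines, and of $b(G)$ as its width. The
models for this are the width--volume inequalities of Gromov, Guth and Papasoglu
\cite{gromov,guth,papasoglu}. They do not apply directly, because nothing is known about the lines that meet adjacent edges.

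\section*{Lower bounds from linked subgraphs}
A set of vertices of a graph $H$ is \emph{giant} if it has more than $\frac23\abs{V(H)}$ elements. We write
$\partial S$ for the set of edges leaving $S$. If fewer than $b(H)$ edges are deleted, then a giant
component remains, since otherwise the components could be grouped into a bisection.
When the edges have non-negative lengths, we regard them as segments, and write $\vol B(v,r)$
for the total length within distance $r$ of a vertex $v$.

Fix a sufficiently large odd integer $\lambda_0$. For $b>0$ and an odd integer $\lambda\geq\lambda_0$, we say that
$H$ is \emph{$(b,\lambda)$-linked} if
\begin{enumerate}
\item[(L1)] for every set $F$ of at most $b$ edges, $H-F$ has a giant component, denoted $H_F$;
\item[(L2)] for all edge lengths of total at most $b/\lambda$, some ball of radius $1$ is giant;
\item[(L3)] $V(H)$ is covered by non-giant sets $S$ with $\sum_S\abs{\partial S}^2\leq b^2\lambda^{-6000}$.
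\end{enumerate}
Deleting all the sets $\partial S$ leaves no giant component. Hence $b<\sum\abs{\partial S}^2$, and so
\begin{equation}\label{eq_blarge}
b>\lambda^{6000}.
\end{equation}
All three theorems follow from one proposition.
\begin{proposition}[Proofs are on pp.~\pageref{pf_a} and \pageref{pf_b}]\label{prop_main}
Let $G$ be drawn in $\R^3$. Let $H$ be a $(b,\lambda)$-linked and $H'$ a $(b',\lambda')$-linked subgraph.
Suppose they are either vertex-disjoint, or equal and with equal parameters. Let $X$ be the number
of space crossings with two edges in $H$ and the other two in $H'$. Then
\begin{enumerate}
\item[(a)] $X\geq c(bb'/\lambda\lambda')^2$;
\item[(b)] $X\geq c(bb')^2$ if $\lambda=\lambda'$ and the drawing is non-degenerate.
\end{enumerate}
\end{proposition}

To find linked subgraphs we use region growing \cite{lr,gvy}.
\begin{lemma}\label{lem_carve}
Suppose the edge lengths have total at most $W$, where $W>0$, and let $0<u<1$. By deleting at most $2W\ln(1/u)$ edges one
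can detach some vertex sets, each lying in a ball of radius $1$, so that in the graph on the remaining
vertices all balls of radius $1/2$ have volume less than $uW$.
\end{lemma}
\begin{proof}
The derivative of $\vol B(v,r)$ in $r$ is at least $\abs{\partial B(v,r)}$. So if $\vol B(v,1/2)\geq uW$, then
$\abs{\partial B(v,r)}\leq 2\ln(1/u)\vol B(v,r)$ for some $r\in[1/2,1]$. Detach the vertices of this ball,
and repeat in the remaining graph. The volumes of the detached balls add up to at most $W$.
\end{proof}

\begin{lemma}\label{lem_linked}
Suppose $G$ has $n$ vertices, and $b=b(G)/2>0$.
\begin{enumerate}
\item[(a)] If $\lambda\geq\max(\lambda_0,4\ln n)$ is odd and $\ssqd(G)\leq b^2\lambda^{-6000}$, then $G$ is $(b,\lambda)$-linked.
\item[(b)] If $\ssqd(G)\leq b^2\lambda_0^{-6000}$, then $G$ has a $(b,\lambda)$-linked subgraph with $\lambda=O(\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
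We first show that, for spanning subgraphs of $G$, (L1) implies (L2) if $\lambda\geq 4\ln n$.
Put $W=b/\lambda$. If $W\leq 1$, there is nothing to prove. Otherwise
Lemma~\ref{lem_carve} with $u=1/2W$ deletes at most $2W\ln(n^2)\leq b$ edges. A ball of radius $1/2$ and volume
less than $1/2$ contains its whole component. So every resulting component, the giant one included, lies in a ball of radius $1$.
Part (a) follows, using the cover by single vertices.

For (b), put $\lambda_j=3^j\lambda_0$. We construct spanning subgraphs $G=H_0\supseteq H_1\supseteq\dotsb$ such that $H_j$ satisfies (L1) and (L3)
with $\lambda=\lambda_j$. We stop when (L2) holds as well, which is at the latest when $\lambda_j\geq 4\ln n$.

Suppose $H_j$ has edge lengths of total at most $W=b/\lambda_j$ with no giant ball of radius $1$.
Obtain $H_{j+1}$ from Lemma~\ref{lem_carve} with $u=\lambda_{j+1}^{-6000}$. All the steps together delete at most
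$\sum_j 12000\,b\ln(\lambda_{j+1})/\lambda_j<b$ edges, so (L1) persists. The detached sets are not giant and have empty
boundary in $H_{j+1}$. We cover the remaining graph by good balls, as in \cite{gromov,guth}.

For each of its vertices $v$, let $r_v$
be the largest of the numbers $r=8^{-k}/2$, $k\geq1$, such that $\vol B(v,8r)\leq 64\vol B(v,r)$. It exists because the volume is linear
in $r$ near zero. By maximality, $\vol B(v,8r_v)\leq(16r_v)^2uW$. Greedily select disjoint balls $B(v,r_v)$ in the order of
decreasing radius. The doubled balls then cover the remaining vertices. For each selected $v$, some ball $S$ about $v$ with radius in
$[2r_v,8r_v]$ satisfies
\[
\abs{\partial S}^2\leq\bigl(\vol B(v,8r_v)/6r_v\bigr)^2\leq 500\,uW\vol B(v,r_v).
\]
These balls are not giant, and $\sum\abs{\partial S}^2\leq 500uW^2\leq b^2\lambda_{j+1}^{-6000}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bisect}]\label{pf_bisect}
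If $b(G)^2>4\lambda_0^{6000}\ssqd(G)$, take the subgraph $H$ from Lemma~\ref{lem_linked}(b), and apply Proposition~\ref{prop_main} with $H'=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sparse}]\label{pf_sparse}
Put $d=\abs E/16\abs V$ and $s_0=(d/4A)^{1/\alpha}$. We may assume that both are large. A subgraph with $s\leq s_0$ vertices has at
most $ds/4$ edges. We claim that every subgraph $G'$ with at least $d\abs V$ edges contains a subgraph $H$ such that, for some $s\geq s_0$,
\begin{equation}\label{eq_piece}
\abs{V(H)}\leq s,\qquad b(H)^2\geq cs^{5/8}\ssqd(H)>0,\qquad b(H)^2\geq c\,ds_0(s/s_0)^{3/4}\abs{E(H)}.
\end{equation}

We argue as Koml\'os and Szemer\'edi \cite{ks} do. Let $\phi(s)=1-\frac12(s_0/s)^{1/8}$. Take the least integer $s\geq s_0$ for which $G'$ has an
$s$-vertex subgraph $K$ with $\lceil ds\phi(s)\rceil$ edges. It exists, since $\abs{V(G')}$ qualifies.
Every subgraph of $G'$ with $s'\leq0.7s$ vertices has at most $ds'\phi(0.7s)$ edges. This follows from minimality if $s'\geq s_0$, and from
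$\phi(0.7s)>1/4$ otherwise. Put $\eta=(s_0/s)^{1/8}/100$, so that $\phi(s)-\phi(0.7s)\geq2\eta$.

As $K$ has at most $2ds$ edges, at most $\eta s$ of its vertices have degree above $4d/\eta$. Remove them to obtain $H$.
Adding them to both sides of an optimal bisection of $H$ gives two sets of size at most $0.7s$, and of total size at most $(1+\eta)s$. Hence
\[
ds\phi(s)\leq d(1+\eta)s\phi(0.7s)+b(H),
\]
and $b(H)\geq\eta ds$. Since $\ssqd(H)\leq16d^2s/\eta$ and $\abs{E(H)}\leq 2ds$, we obtain \eqref{eq_piece}.

By \cite[Lemma~8]{bh}, $V$ splits into two classes, each spanning at least $\abs E/4-\sqrt{\abs V\abs E}\geq\abs E/8$ edges.
Using the claim repeatedly, we find in each class edge-disjoint subgraphs satisfying \eqref{eq_piece}, with at least $\abs E/16$ edges in total.
Let $H,H'$ be such subgraphs from different classes, with parameters $s\leq s'$. By Lemma~\ref{lem_linked}(a) and
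Proposition~\ref{prop_main}(a), they form at least
\[
c(ds_0)^2\abs{E(H)}\abs{E(H')}\cdot\frac{(s'/s_0)^{3/4}}{\log^4s'}
\]
space crossings. The last factor is always at least $c/\log^4s_0$, and is at least $c$ if $s'>s_0^2$. If $s'\leq s_0^2$, then
Lemma~\ref{lem_linked}(a) applies to both graphs with a common $\lambda=O(\log s_0)$. In a non-degenerate drawing
Proposition~\ref{prop_main}(b) then lets us omit that factor. Summing over the pairs $H,H'$ gives
$\crn_4^*(G)\geq c(ds_0\abs E)^2$ and $\crn_4(G)\geq c(ds_0\abs E)^2/\log^4s_0$, as required.

In particular, taking $A=\alpha=1$, all graphs satisfy $\crn_4(G)\geq c(\abs E^2-C^2\abs V^2)$ for some $c>0$ and $C\geq 1$. As in \cite{bh}, keep each vertex
with probability $p=2C\abs V/\abs E$. Since $p\abs V\geq1$, taking expectations gives
$p^8\crn_4(G)\geq c(p^4\abs E^2-2C^2p^2\abs V^2)=2cC^2p^2\abs V^2$. This is the last assertion.
\end{proof}

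\begin{proof}[Proof of Theorem~\ref{thm_converse}]\label{pf_converse}
Bisect $G$ optimally, and continue recursively down to single vertices. There are $O(\log\abs V)$ levels. Let $\beta_j$ be the sum of $b(H)^2$ over the
pieces $H$ at level $j$. The pieces to which Lemma~\ref{lem_linked}(b) does not apply contribute at most $C\ssqd(G)$.
Proposition~\ref{prop_main}(a), summed over all pairs of the other pieces, equal or not, gives
\[
\beta_j\leq C\log^2\abs V\sqrt{\crn_4(G)}+C\ssqd(G).
\]
Place the vertices on a circle so that every piece is an interval, and draw the edges as chords. If an edge cut at level $j$ crosses an edge
cut in a piece $H'$ at level $k\geq j$, then it has an end in $H'$. So the levels $j\le k$ account for at most
$\sum_H2b(H)\max_{H'\subseteq H}b(H')\leq\beta_j+\beta_k$ crossings, where $H$ and $H'$ range over these two levels. Now sum over $j$ and $k$.
\end{proof}

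\section*{Walks in linked graphs}
In this section $H$ is a $(b,\lambda)$-linked subgraph of $G=(V,E)$. A probability distribution on walks in $H$ is \emph{$\kappa$-spread} if
\[
\Pr[\gamma\not\subseteq H_F]\leq\kappa\abs F/b\qquad\text{whenever }\abs F\leq b.
\]
Such a walk contains a given edge with probability at most $\kappa/b$, and meets a set $S$ from (L3) with probability at most $\kappa\abs{\partial S}/b$.
So if $\gamma$ is $\kappa$-spread, and $\gamma'$ is $\kappa$-spread conditionally on $\gamma$, then
\begin{equation}\label{eq_disjoint}
\Pr[\gamma\text{ and }\gamma'\text{ share a vertex}]\leq\kappa^2\lambda^{-6000}.
\end{equation}

For $x\in\F^E$, let $x(\gamma)$ be the sum of $x$ along $\gamma$. We identify an edge with its indicator vector. For $g\colon V\to\F$ put $\delta g(uv)=g(u)+g(v)$.
Given $x,x'\in\F^E$, take a smallest set $F$ of fewer than $b$ edges such that $x+x'=\delta g$ on $H_F$ for some $g$. We call $F$ the \emph{defect}
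of the pair, and write $\pi_{xx'}=\pi_{x'x}=g$ and $D(x,x')=\abs F/b$. If there is no such $F$, put $D(x,x')=1$ and $\pi_{xx'}=0$. Since
$H_{F\cup F'}\subseteq H_F\cap H_{F'}$, the function $D$ is a pseudometric. Also $D(x,x+e)\leq1/b$ for every edge $e$.

A \emph{test} is a $1$-spread distribution $\nu$ on closed walks, the empty walk being allowed. Put $\nu(x)=\Pr[x(\gamma)=1]$.
This is subadditive in $x$, and $\nu(x+x')\leq D(x,x')$. The second part of the next lemma says that at short range tests recover $D$ up to an absolute constant.
\begin{lemma}\label{lem_walks}\leavevmode
\begin{enumerate}
\item[(a)] There are a distribution $\mu$ on $V(H)$, and distributions on walks $\gamma_{aa'}$ from $a$ to $a'$, such that $\gamma_{aa'}$ is $180\lambda$-spread
when $a,a'$ are drawn independently from $\mu$.
\item[(b)] For all $x,x'$ there is a test $\nu_{xx'}=\nu_{x'x}$ with $\nu_{xx'}(x+x')\geq\min\bigl(D(x,x')/10,\,1/12\lambda\bigr)$.
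\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the sets $F$ with $\abs F\leq b$ have weights $z_F\geq0$. Put $Z=\sum z_F\abs F$ and $R=\lambda Z/b$, and let $z(\gamma)$ be the total weight of those $F$ with
$\gamma\not\subseteq H_F$. Give each edge the length $\ell(e)=\sum_{F\ni e}z_F$. By (L2) and scaling, some ball $B=B(o,R)$ is giant. Let $\sigma_v$ be a shortest path from $o$ to $v\in B$.
If $o\notin H_F$, then $F$ meets $\sigma_v$ for every $v\in B\cap H_F$, that is, for more than half of the vertices of $B$. So these sets $F$ have total weight at most $2R$, and
\begin{equation}\label{eq_dual}
z(\gamma)\leq\ell(\gamma)+2R\qquad\text{for every walk $\gamma$ through }o.
\end{equation}

(a) Let $n=\abs{V(H)}$. We have $z(\sigma_v)\leq3R$ for all $v\in B$. As the weights were arbitrary, the minimax theorem yields a random vertex $o$, giant set $B$ and paths
$\sigma_v$ from $o$ to $v\in B$ such that
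\[
\E\,\abs{\{v\in B:\sigma_v\not\subseteq H_F\}}\leq3\lambda n\abs F/b\qquad\text{for all }F.
\]
At least $n/6$ vertices lie in $B$ with probability at least $3/5$. Let $\mu$ be uniform on them. Let $\gamma_{aa'}$ be the concatenation of $\sigma_a$ and $\sigma_{a'}$,
conditioned on the event $a,a'\in B$, which has probability at least $1/5$. The spread is at most $5\cdot2\cdot6\cdot3\lambda$.

(b) Call a closed walk odd if $x+x'$ sums to $1$ along it. Let $m$ be the largest mass of a measure on odd closed walks that gives each event $\gamma\not\subseteq H_F$ mass at most
$\abs F/b$. We can scale the measure down, and put the missing mass on the empty walk. So it suffices to show that $D(x,x')\leq10m$ if $m<1/12\lambda$.

By linear programming duality there are weights with $Z=bm$ and $z(\gamma)\geq1$ for all odd $\gamma$. Here $R<1/12$, so by \eqref{eq_dual}
odd closed walks through $o$ have length at least $5/6$. For some $r\in[1/12,1/4]$ at most $6Z$ edges leave $B(o,r)$. Let $F$ consist of these edges and of all edges of length at least $1/4$.
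Then $\abs F\leq10bm<b$, and the vertices of $H_F$ lie in $B(o,r)$. Each edge of $H_F$ forms, with the shortest paths from $o$ to its ends, a closed walk of length at most $3/4$. This walk is not odd.
Hence $x+x'=\delta g$ on $H_F$, where $g(v)$ is the sum of $x+x'$ along a shortest path from $o$ to $v$.
\end{proof}

\section*{Finding a line through four edges}
A \emph{frame} in $G$ consists of vertices $u_1,\dotsc,u_5$ and, for each pair $ij$ of distinct indices, a subgraph $B_{ij}$ and a function $\psi_{ij}\colon\F^E\to\F$, such that
\begin{enumerate}
\item $B_{ij}$ contains a walk $\gamma_{ij}$ from $u_i$ to $u_j$, and is vertex-disjoint from $B_{kl}$ if $ij\cap kl=\emptyset$;
\item $\psi_{ij}$ depends only on the coordinates in $B_{ij}$, and $\psi_{ij}(x+\delta g)=\psi_{ij}(x)+g(u_i)+g(u_j)$.
\end{enumerate}
The simplest choice is $\psi_{ij}(x)=x(\gamma_{ij})$. Write $\Delta_e\psi(x)=\psi(x+e)+\psi(x)$, and put
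\[
\Theta(x;e,f)=\sum\Delta_e\psi_{ij}(x)\,\Delta_f\psi_{kl}(x),
\]
the sum being over all ordered pairs $(ij,kl)$ with $ij\cap kl=\emptyset$. A term can be non-zero only if $e\in B_{ij}$ and $f\in B_{kl}$. It follows that
$\Theta(x;e,f)$ does not change when $e$, $f$ or $\delta g$ is added to $x$.

\begin{lemma}\label{lem_line}
Let $G$ be drawn in $\R^3$, and consider two frames for which $B=\bigcup B_{ij}$ and $B'=\bigcup B_{ij}'$ are vertex-disjoint. Then there are a space crossing
$(e_1,\dotsc,e_4;l)$ and vectors $x,x'$ with
\[
\Theta(x;e_1,e_2)=\Theta'(x';e_3,e_4)=1.
\]
If $l$ meets no fifth edge, then for both $x$ and $x'$ we may take any vector whose sum along each cycle avoiding $e_1,\dotsc,e_4$ is the linking number of that cycle with $l$ modulo $2$.
\end{lemma}
\begin{proof}
We use compact semi-algebraic chains modulo $2$ in the manifold $\mathcal L$ of all lines. The intersection of two chains is defined, and satisfies
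$\partial(\alpha\cap\beta)=\partial\alpha\cap\beta+\alpha\cap\partial\beta$, if the supports in all three intersections meet in at most the expected dimension \cite[\S2.1]{gm}.
The manifold $\mathcal L$ is a plane bundle over the projective plane of directions, and the lines through a point $v$ form a section $S_v$. So $S_v$ generates $H_2(\mathcal L;\F)=\F$.
Two such sections meet transversally in a single point. Therefore any two homologically non-zero $2$-cycles meet.

Suppose first that the drawing is a generic polygonal embedding. For a line $l$ missing $B$, let $x(l)$ be a vector that gives the linking numbers of $l$ with the cycles of $B$.
On $B$ it is unique up to adding some $\delta g$, and it changes by $e$ when $l$ moves across an edge $e$. Let $O_{ij}$ be the closure of the set of lines for which
$x=x(l)$ satisfies $\psi_{ij}(x)+x(\gamma_{ij})\neq\psi_{ij}(0)$. It is a compact $4$-chain, since we may take $x(l)=0$ for distant lines. Let $Y_{ij}$ be the $3$-chain of lines meeting $\gamma_{ij}$, counted with multiplicity, and put
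\[
\theta_{ij}=Y_{ij}+\partial O_{ij},\qquad \Xi=\sum\theta_{ij}\cap\theta_{kl},
\]
where the sum is over unordered pairs of disjoint pairs. The intersections are defined, because the lines meeting two skew segments form a $2$-dimensional set, and the lines joining a point to a segment not containing it form a set of dimension at most $1$.

A generic line meeting an edge $e$ has coefficient $\Delta_e\psi_{ij}(x)$ in $\theta_{ij}$, where $x$ is the vector of a nearby line.
The hypersurfaces of lines meeting two skew segments are transversal. So a generic line meeting $e$ and $f$ has coefficient $\Theta(x;e,f)$ in $\Xi$.

We have $\partial\theta_{ij}=S_{u_i}+S_{u_j}$. Each term $S_{u_i}\cap\theta_{kl}$ occurs twice in $\partial\Xi$, so $\Xi$ is a cycle.
The chain $\zeta=\theta_{34}+\theta_{45}+\theta_{35}$ is a cycle too. Replacing $O_{12}$ by zero thus changes $\Xi$ by the boundary $\partial(O_{12}\cap\zeta)$.
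Doing this for all ten pairs shows that $\Xi$ is homologous to $\sum Y_{ij}\cap Y_{kl}$. The lines of a fixed generic direction in the latter cycle correspond to the
crossings between disjoint edges in a planar drawing of $K_5$. By van Kampen's theorem \cite{vk} their number is odd. Hence $\Xi$ is non-zero in homology, and meets the cycle $\Xi'$ of the second frame.
We obtain a line that meets $e_1,\dotsc,e_4$, and arbitrarily close to it lines whose vectors $x,x'$ are as required.

An arbitrary drawing is a uniform limit of generic polygonal ones. Along a subsequence $e_1,\dotsc,e_4,x,x'$ are constant, and the lines converge to a line $l$ meeting the four edges.
If $l$ meets no fifth edge, then $x$ gives the linking numbers of $l$ with the cycles of $B-e_1-e_2$. This determines $x$ on $B$ up to adding $e_1$, $e_2$ and $\delta g$, none of which affects $\Theta$.
The same holds for $x'$.
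\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}(a)]\label{pf_a}
In each of $H,H'$ draw five vertices from $\mu$, and join them by the walks of Lemma~\ref{lem_walks}(a). Put $B_{ij}=\gamma_{ij}$ and $\psi_{ij}(x)=x(\gamma_{ij})$.
By \eqref{eq_disjoint}, Lemma~\ref{lem_line} applies with probability at least $1/2$. It yields a space crossing whose edges lie on four walks with disjoint pairs of ends.
Such walks are independent, so a fixed space crossing arises with probability at most $C(\lambda\lambda'/bb')^2$.
\end{proof}

\section*{Avoiding the logarithmic loss}\label{pf_b}
We now prove Proposition~\ref{prop_main}(b). Suppose that $X\leq\veps(bb')^2$ for a small absolute constant $\veps$. We shall build two frames that contradict Lemma~\ref{lem_line}.
Their functions will locate $x$ approximately by sampling tests. The locations will then be grouped into clusters, in such a way that $\Theta$ notices only a change of cluster.
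The grouping is done by the following lemma.

In a metric space where infinite distances are allowed, a \emph{bundle} is a quadruple of two-point sets, each of finite diameter, that lie at infinite distance from one another.
Its \emph{size} is the product of the four diameters.
\begin{lemma}[Proof is on p.~\pageref{pf_partition}]\label{lem_partition}
There is $c_0>0$ with the following property. Given bundles of total size at most $c_0$ in a finite metric space, the space can be partitioned into parts of diameter at most $1$
so that every bundle has a pair contained in one part.
\end{lemma}

\paragraph{The random construction}
There are ten \emph{slots}. The slots $1,\dotsc,5$ belong to $H$, and the slots $6,\dotsc,10$ to $H'$. We describe everything for $H$. The same is done for $H'$, with its own $b$, $D$, $\mu$ and tests.

A \emph{marked crossing} is a space crossing with its edges ordered so that $e_1,e_2\in H$ and $e_3,e_4\in H'$, and with a pair of slots of the corresponding graph assigned to each edge.
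The four pairs must be disjoint. The set $P$ of marked crossings has at most $10^5X\leq(bb')^2$ elements. For $p\in P$ fix a vector $x_p$ as in the last sentence of Lemma~\ref{lem_line},
independent of the marking. Where a vector is expected, $p$ stands for $x_p$. The \emph{corners} of $p$ in $H$ are $x_p$, $x_p+e_1$ and $x_p+e_2$.

The construction has rounds $s=0,1,\dotsc,9$. After round $s$ each $p\in P$ has a weight $w_s(p)$, defined below. Put
\[
N_s=\lambda^{120(10-s)},\qquad\rho_s=\lambda^{-3s-1},\qquad t=\lambda^{100}.
\]
Round $0$ consists of step 3 alone, and later rounds consist of all three steps. Every choice uses fresh randomness.
\begin{enumerate}
\item Form a multiset $Q_s$, common to both graphs, by taking each $p\in P$ a Poisson number of times with mean $N_sw_{s-1}(p)$. An element $q\in Q_s$ is a \emph{center} for $H$ if $s=1$, or if
$D(q,q')>\rho_{s-1}$ for all $q'\in Q_{s-1}$. However, if one of $Q_1,\dotsc,Q_s$ has more than $\lambda^{1200}$ elements, we declare an \emph{overflow}, and there are no centers.
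\item Each slot $i$ orders the centers of this round at random, and picks $r_{is}\in[\lambda^{-3s},\lambda^{1-3s}]$ with density $1/(r\ln\lambda)$. For each center $q$ and each $q'\in Q_1\cup\dots\cup Q_s$,
it draws $t$ \emph{test walks} $\gamma$ from $\nu_{qq'}$, and a real number $\xi$ with density $e^{-\abs\xi}/2$. It puts
\[
y_{qq'}(x)=\bigl(\#\{\gamma:(x+q)(\gamma)=1\}+\xi\bigr)/t.
\]
The center $q$ \emph{captures} $x$ if $y_{qq'}(x)\leq r_{is}$ for all $q'$. Let $L_{is}(x)$ be the first center that captures $x$, or $*$ if there is none.
\item Each slot $i$ draws a list $U_{is}$ of $\lambda$ \emph{terminals} from $\mu$. Any two terminals $a,a'$ of the slots of $H$, from any rounds so far, that are not yet joined, are joined by a walk
$\gamma_{aa'}$ from Lemma~\ref{lem_walks}(a). We call it a \emph{connector}.
\end{enumerate}
Altogether there are fewer than $\lambda^{2600}$ walks. The \emph{label} of $x$ in slot $i$ is $L_i(x)=(L_{i1}(x),\dotsc,L_{i9}(x))$. It is unchanged by adding $\delta g$ to $x$.
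The \emph{walks of a pair} $ij$ are the test walks of $i$ and $j$, and the connectors with both ends among the terminals of $i$ and $j$.

Let $e$ be an edge of $p\in P$, with pair $ij$. We say that $e$ \emph{jumps} in round $s$ if $L_{is}$ or $L_{js}$ takes different values at $x_p$ and $x_p+e$.
Let $n(e)$ be the number of connectors of $ij$, from all ten rounds, that contain $e$. The weight $w_s(p)$ is the product, over the four edges of $p$, of
\begin{equation}\label{eq_weight}
(9-s)\lambda^{28}/b+\#\{k\leq s:e\text{ jumps in round }k\}+\E[n(e)\mid\text{rounds }0,\dotsc,s].
\end{equation}

Step 2 is a sampled version of the random partition of Calinescu, Karloff and Rabani \cite{ckr}. We average over the scales as in \cite{frt}.
The noise $\xi$ hides the effect of any one test walk, as in \cite{dmns}.
\begin{lemma}\label{lem_jump}
Condition on the rounds before $s$ and on $Q_s$. Then for every $x$, edge $e$ and slot $i$,
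\[
\E\bigl[r_{is}\mathbf 1[L_{is}(x)\neq L_{is}(x+e)]\bigr]\leq10^6/b.
\]
\end{lemma}
\begin{proof}
Fix $r=r_{is}$. Let $\chi_{qq'}$ be the distribution function of $y_{qq'}(x)$, and put $\chi_q=\prod_{q'}\chi_{qq'}$ and $\chi=\sum_q\chi_q$.
By \eqref{eq_blarge}, the probability that $e$ lies on two test walks of this round is at most $(\lambda^{2600}/b)^2\leq1/b$.

Suppose that $e$ lies on just one test walk $\gamma$ of this slot and round, drawn for $q,q'$, and that $L_{is}(x)\neq L_{is}(x+e)$. Then three independent events occur.
\begin{itemize}
\item We have $e\in\gamma$ and $\abs{y_{qq'}(x)-r}\leq1/t$. A shift by at most $2$ changes the density of $\xi$ by a factor less than $7.4$. So, given $\gamma$, the density of $y_{qq'}(x)$ within $1/t$ of $r$ is at most $7.4\chi_{qq'}'(r)$.
The event therefore has probability at most $15\chi_{qq'}'(r)/bt$.
\item We have $y_{qq''}(x)\leq r$ for all $q''\neq q'$. This has probability $\prod_{q''\neq q'}\chi_{qq''}(r)$.
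\item No center preceding $q$ captures $x$. This has probability
\[
\int_0^1\prod_{\tilde q\neq q}\bigl(1-\tau\chi_{\tilde q}(r)\bigr)\,d\tau\leq\int_0^1\exp\bigl(\tau-\tau\chi(r)\bigr)\,d\tau\leq\frac{8}{1+\chi(r)}.
\]
\end{itemize}
Summing over $\gamma$, $q'$ and $q$, the probability that $L_{is}(x)\neq L_{is}(x+e)$ is at most $\frac1b\bigl(1+120\chi'(r)/(1+\chi(r))\bigr)$.
Multiply by $r$ and integrate against $dr/(r\ln\lambda)$. Since $\chi\leq\lambda^{1200}$, the result is at most $\frac1b\bigl(1+120\ln(1+\lambda^{1200})/\ln\lambda\bigr)\leq 10^6/b$.
\end{proof}

In particular, an edge jumps in a given round with conditional probability at most $\lambda^{28}/b$. Given the earlier rounds and $Q_s$, the four factors \eqref{eq_weight} are independent, because the four pairs
are disjoint. In round $0$ each has mean at most $\lambda^{29}/b$. Hence
\begin{equation}\label{eq_martingale}
\E[w_s(p)\mid\text{rounds before }s,\ Q_s]\leq w_{s-1}(p),\qquad \E\,w_s(P)\leq\lambda^{116}.
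\end{equation}
Below, \emph{likely} means with probability at least $0.99$, provided $\lambda_0$ is large. As $\E\abs{Q_s}\leq\lambda^{1196}$, it is likely that there is no overflow.

Each test walk is $1$-spread even conditionally on everything drawn before it, and on all the terminals and connectors, past and future. So by \eqref{eq_disjoint} it is likely that
\begin{equation}\label{eq_apart}
\text{walks of disjoint pairs of slots are vertex-disjoint.}
\end{equation}

\paragraph{The crossings that matter}
The samples are too small to be accurate at every $p\in P$, but we need less. Call $p$ \emph{live} if each of its edges lies on a walk of the pair assigned to that edge.
\begin{lemma}\label{lem_accurate}
It is likely that the following hold for every live $p$, in both graphs.
\begin{enumerate}
\item[(a)] At every corner $x$ of $p$, all the functions from step 2 satisfy $\abs{y_{qq'}(x)-\nu_{qq'}(x+q)}\leq\lambda^{-40}$.
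\item[(b)] Let $1\leq s\leq s'$. Take three vectors, not necessarily distinct, among the corners of $p$ and the elements of $Q_1,\dotsc,Q_s$, at mutual distances at most $\lambda^{-3/2}$. Let $F$ be the union of their three defects.
Then, for any slots $i,j$ of $H$, equal or not, at most $\lambda^2/100$ connectors between $U_{is}$ and $U_{js'}$ fail to lie in $H_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Barring an overflow, the walks, and the instances of (a) and (b) for a given $p$, can be indexed in advance by sets of size $\lambda^{O(1)}$. Fix $p$, one instance, and for each edge of $p$ the index of a walk of its pair.
We claim that the probability that these four walks contain their edges and the instance fails is at most $(180\lambda)^4(bb')^{-2}\exp(-c\lambda)$. The union bound then finishes the proof.

Reveal first the connectors among the four walks, with their ends. They are independent, and each contains its edge with probability at most $180\lambda/b$.
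Then run the construction. Each test walk among the four contributes a factor of at most $1/b$ when it is drawn.

For (a), draw the fixed test walks first in their rounds. They move $y_{qq'}(x)$ by at most $4/t$. So Hoeffding's inequality and the tail bound for $\xi$ give the factor $\exp(-c\lambda)$.

For (b), reveal $U_{is}$, $U_{js'}$ and the connectors between them right after $Q_s$. At that moment $F$ is known, and all but at most eight of these terminals are fresh. The expected number of bad connectors is
$O(\lambda^2\cdot\lambda\cdot\lambda^{-3/2}+\lambda)=O(\lambda^{3/2})$. One terminal affects this number by $O(\lambda)$, and the randomness of one connector by at most $1$. The bounded differences inequality gives the factor $\exp(-c\lambda)$.
\end{proof}

Let $e$ be an edge of $p$, with pair $ij$. A \emph{block} of $e$ is either a jump of $e$, or a connector of $ij$ that contains $e$ and has each end in a list $U_{ks}$ with $s=0$ or $L_{ks}(x_p)\neq*$.
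A jump \emph{uses} its round, and a connector uses the rounds of its ends. We call $p$ a \emph{candidate} if each of its four edges has a block. Candidates are live.
\begin{lemma}\label{lem_cover}
It is likely that every candidate belongs to $Q_1\cup\dots\cup Q_9$.
\end{lemma}
\begin{proof}
Fix $1\leq s\leq8$ and one of the two graphs. If $q\in P$ satisfies $D(q,q')>\rho_s$ for all $q'\in Q_s$, put
\[
R(q,Q_s)=\{p\in P:\nu_{qq'}(p+q)<\rho_s/20\text{ for all }q'\in Q_s\}.
\]
Otherwise put $R(q,Q_s)=\emptyset$. By Lemma~\ref{lem_walks}(b), the sets $R(q,Q_s-q)$ for $q\in Q_s$ are disjoint. So the Mecke formula for Poisson processes gives
\[
N_s\,\E\sum_{q\in P}w_{s-1}(q)\,w_{s-1}(R(q,Q_s))=\E\sum_{q\in Q_s}w_{s-1}(R(q,Q_s-q))\leq\E\,w_{s-1}(P)\leq\lambda^{116}.
\]
Let $R$ be the union of the sets $R(q,Q_s)$ over $q\in Q_{s+1}$. By \eqref{eq_martingale},
\[
\E\,w_{s-1}(R)\leq N_{s+1}\,\E\sum_{q\in P}w_s(q)\,w_{s-1}(R(q,Q_s))\leq\lambda^{116}N_{s+1}/N_s=\lambda^{-4}.
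\]

Now omit from \eqref{eq_weight} the jump in round $s$ and the connectors with an end from round $s$. The modified weights still satisfy the first inequality of \eqref{eq_martingale} in the rounds after $s$.
After round $s$ they are at most $w_{s-1}(p)$. After round $9$ they are at least $1$ if every edge of $p$ has a block not using round $s$.
Given the history up to $Q_{s+1}$, this event therefore has probability at most $w_{s-1}(p)$. So, with probability $1-O(\lambda^{-4})$, it happens for no $p\in R$, whatever $s$ and the graph are.
Assume this, and also Lemma~\ref{lem_accurate}(a), whose failure probability tends to zero as well.

Choose a block for each edge of a candidate $p$. Suppose one of them uses round $s+1\geq2$. Then a center $q\in Q_{s+1}$ captures a corner of $p$. So for all $q'\in Q_s$,
\[
\nu_{qq'}(p+q)\leq\lambda^{-3s-2}+\lambda^{-40}+1/b<\rho_s/20.
\]
Thus $p\in R$, and one of the chosen blocks uses round $s$. Hence the non-zero rounds used are $1,\dotsc,s$ for some $s\geq0$. Four blocks use at most eight rounds, so $s\leq8$, and $w_s(p)\geq1$.
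By \eqref{eq_martingale}, the expected number of $p\notin Q_{s+1}$ with $w_s(p)\geq1$ is at most $\lambda^{116}\exp(-N_9)$.
\end{proof}

For an edge $e$ of $p$, let $\ell_i(p,e)$ be the sum of $r_{is}$ over the rounds $s$ with $L_{is}(x_p)\neq L_{is}(x_p+e)$. Consider
\begin{equation}\label{eq_total}
\sum_{p\in P}\ \prod_{e\in p}\bigl(\ell_i(p,e)+\ell_j(p,e)\bigr),\qquad\text{where $ij$ is the pair of $e$}.
\end{equation}
Distinct slots are conditionally independent in each round. So by Lemma~\ref{lem_jump} this sum has mean at most $\abs P(18\cdot10^6)^4/(bb')^2=O(\veps)$. If $\veps$ is small, it is likely to be at most $10^{-24}c_0$.
We fix an outcome for which all the likely events above hold.

\paragraph{Clustering the labels}
Fix a slot $i$, and write $r_s=r_{is}$. Let $\Gamma_i$ be the graph whose vertices are the labels $L_i(x)$ of the corners $x$ of the candidates. For every candidate $p$ and both of its edges $e$ marked for this graph,
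join $L_i(x_p)$ to $L_i(x_p+e)$, if they differ, by an edge of length $\ell_i(p,e)$.
\begin{lemma}\label{lem_anchor}
Each vertex $L$ of $\Gamma_i$ has a coordinate $q(L)\neq*$, from a round $s(L)$, such that
\begin{enumerate}
\item[(a)] $D(x,q(L))\leq63r_{s(L)}$ for every corner $x$ of a candidate with $L_i(x)=L$;
\item[(b)] $D(q(L),q(L'))\leq1/500$ if $L$ and $L'$ are within distance $10^{-6}$ in $\Gamma_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $Q_s$ that is not a center is within $\rho_{s-1}$ of an element of $Q_{s-1}$. So by Lemma~\ref{lem_cover}, every corner $x$ of a candidate is within $3\rho_s$ of a center $q^*$ of some round $s$.
We then say that $x$ is \emph{anchored} in round $s$. By Lemma~\ref{lem_accurate}(a), $q^*$ captures $x$, and so $L_{is}(x)\neq*$. If $s'\geq s$ and $q=L_{is'}(x)\neq*$, then
$\nu_{qq^*}(q+q^*)\leq r_{s'}+\lambda^{-40}+3\rho_s\leq2r_s<1/12\lambda$. By Lemma~\ref{lem_walks}(b) we have $D(q,q^*)\leq20r_s$, and so
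\begin{equation}\label{eq_anchor}
D(x,L_{is'}(x))\leq21r_s.
\end{equation}

Let $s=s(L)$ be the earliest round in which some corner $x$ of a candidate with label $L$ is anchored, and put $q(L)=L_{is}(x)$. Another such corner $x'$ is anchored in a round $s'\geq s$.
Applying \eqref{eq_anchor} three times, along $x'$, $L_{is'}(x)$, $x$, $q(L)$, gives (a).

For (b), list the pairs $(s(L),q(L))$ along a path of length at most $10^{-6}$. By (a), consecutive pairs $(s,q)$ and $(s',q')$ satisfy $D(q,q')\leq100(r_s+r_{s'})$. This remains true after erasing loops from the list.
Every change of the $s$'th coordinate of the label costs $r_s$, so at most $1+10^{-6}/r_s$ distinct pairs come from round $s$. The total distance is thus at most $200\sum_{s=1}^9(r_s+10^{-6})\leq1/500$.
\end{proof}

Give the disjoint union of $\Gamma_1,\dotsc,\Gamma_{10}$ the path metric multiplied by $10^6$. For a candidate $p$, choose one slot $i$ from the pair of each edge $e$. If all four sets $\{L_i(x_p),L_i(x_p+e)\}$ have two elements,
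they form a bundle. By the bound on \eqref{eq_total}, these bundles have total size at most $c_0$. Apply Lemma~\ref{lem_partition} to them. In each part pick a label $L_0$, and put $z(L)=q(L_0)$ for all $L$ in that part.
Then $D(q(L),z(L))\leq1/500$, and
\begin{equation}\label{eq_nocut}
\text{every bundle has a pair on which $z$ is constant.}
\end{equation}
For the labels outside $\Gamma_i$ put $s(L)=0$ and $q(L)=z(L)=0$.

\paragraph{The frames}
Let $u_i$ be the first terminal in $U_{i0}$, and let $B_{ij}$ be the union of the walks of $ij$. Given $x\in\F^E$, let $s_i,q_i,z_i$ be the values of $s,q,z$ at $L_i(x)$.

Choose $g_i\colon U_{is_i}\to\F$ so that the equation
\[
g_i(a)+g_i(a')=(x+q_i)(\gamma_{aa'})
\]
fails for as few pairs in $U_{is_i}$ as possible. Break ties by a fixed order on the sets of failing pairs. This determines $g_i$ up to a constant, which we fix by requiring $g_i(o)=x(\gamma_{u_io})$ for the first terminal $o$ of $U_{is_i}$.
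(The walk is empty if $s_i=0$.) Adding $\delta g$ to $x$ adds $g(a)+g(u_i)$ to $g_i(a)$.

Write $[g]$ for the majority value of a function $g$ on $V(H)$, with ties resolved to $0$. For a pair $ij$, name the slots so that $(s_i,i)$ precedes $(s_j,j)$ lexicographically. Take the majority value of
\begin{equation}\label{eq_vote}
(x+q_i)(\gamma_{aa'})+g_i(a)+g_j(a')+\pi_{q_iq_j}(a')
\end{equation}
over the odd number of pairs $(a,a')\in U_{is_i}\times U_{js_j}$. Add $[\pi_{q_iq_j}+\pi_{q_iz_i}+\pi_{z_iz_j}+\pi_{z_jq_j}]$ to it, and call the result $\psi_{ij}(x)$.
It depends only on the coordinates in $B_{ij}$, and adding $\delta g$ to $x$ adds $g(u_i)+g(u_j)$ to it. By \eqref{eq_apart}, we have two frames to which Lemma~\ref{lem_line} applies.

\begin{lemma}\label{lem_triangle}
If $x$ is a corner of a candidate, then $\psi_{ij}(x)+\psi_{jk}(x)+\psi_{ik}(x)=[\pi_{z_iz_j}+\pi_{z_jz_k}+\pi_{z_iz_k}]$.
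\end{lemma}
\begin{proof}
By Lemma~\ref{lem_anchor}, the vectors $x,q_1,\dotsc,q_5$ are within $\lambda^{-3/2}$ of each other. Together with $z_1,\dotsc,z_5$ they are within $1/200$ of each other.
So the union $F$ of the $55$ defects between these eleven vectors has fewer than $b$ edges. The sum of the functions $\pi$ along any closed chain of these vectors is constant on the giant connected graph $H_F$.
Hence its majority value is its value at a fixed vertex $v\in H_F$.

By Lemma~\ref{lem_accurate}(b), the function $\pi_{xq_i}$ violates at most $\lambda^2/100$ of the equations defining $g_i$. The same then holds for $g_i$. Therefore $g_i+\pi_{xq_i}$ separates at most $\lambda^2/50$ pairs, and so
equals a constant $\kappa_i$ on all but $\lambda/25$ terminals of $U_{is_i}$. Since $s_i\leq s_j$, the same lemma shows that $(x+q_i)(\gamma_{aa'})=\pi_{xq_i}(a)+\pi_{xq_i}(a')$ for $99\%$ of the pairs in \eqref{eq_vote}.
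Applied to $x,q_i,q_j$ and the lists $U_{is_j},U_{js_j}$, it shows that $h=\pi_{xq_i}+\pi_{xq_j}+\pi_{q_iq_j}$ takes its majority value at $99\%$ of the terminals $a'$.
So \eqref{eq_vote} equals $\kappa_i+\kappa_j+h(v)$ for at least $90\%$ of the pairs. It follows that
\[
\psi_{ij}(x)=\kappa_i'+\kappa_j'+\pi_{z_iz_j}(v),\qquad\text{where }\kappa_i'=\kappa_i+\pi_{xq_i}(v)+\pi_{q_iz_i}(v).
\]
Now sum over the triangle.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}(b)]
Lemma~\ref{lem_line} gives a space crossing with $\Theta(x_p;e_1,e_2)=\Theta'(x_p;e_3,e_4)=1$. Mark it according to one non-zero term of each sum.
If an edge $e$ with pair $ij$ has no block, then adding $e$ to $x_p$ changes neither $L_i$, nor $L_j$, nor the sum along any connector used in computing $\psi_{ij}(x_p)$. Then $\Delta_e\psi_{ij}(x_p)=0$. So $p$ is a candidate.

Regard $\Delta_{e_1}\psi(x_p)$ and $\Delta_{e_2}\psi(x_p)$ as vectors indexed by the edges of $K_5$. Then $\Theta$ is a symmetric bilinear form in them. It pairs each edge with the complementary triangle, and so vanishes when either vector is a cut.
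Let $I_1$ and $I_2$ be the sets of slots $i$ for which $z_i$ changes when we add $e_1$ and $e_2$, respectively, to $x_p$. If $I_1$ or $I_2$ is empty, then by Lemma~\ref{lem_triangle} the corresponding vector sums to zero on all triangles, and is a cut.
If $I_1=I_2=\{i\}$, then both vectors sum to zero on the triangles avoiding $i$. Up to cuts they are then supported on the edges at $i$, no two of which are disjoint. In either case $\Theta=0$.

Hence there are distinct slots $i_1\in I_1$ and $i_2\in I_2$, and likewise there are $i_3,i_4$ for $H'$. Mark the crossing anew, so that the pair of $e_k$ contains $i_k$. All four edges jump, so this is a candidate.
Its bundle for the slots $i_1,\dotsc,i_4$ contradicts \eqref{eq_nocut}.
\end{proof}

\section*{The proof of Lemma~\ref{lem_partition}}\label{pf_partition}
The lemma is a version, for four unrelated metrics, of the ball-growing arguments of Kierstead, Szemer\'edi and Trotter \cite{kst} and of Papasoglu \cite{papasoglu}.
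We use exponentially distributed radii, as in \cite{bartal}. A quadratic potential prevents the bundles cut in one metric from accumulating in a small ball of another.

At each step, all the unassigned points of some closed ball become a new part. A pair is \emph{open} if both of its points are unassigned. A bundle is discarded once one of its pairs lies in a part.
We ensure that every remaining bundle has an open pair.

The steps are grouped into phases $j=0,1,2,\dotsc$. Let $M_0$ be a large constant. In phase $j$ put
\[
M=4^jM_0,\quad\theta=4^{-j-1},\quad\Lambda=M/\theta,\quad(\veps_1,\dotsc,\veps_5)=(M^{-1},M^{-12},M^{-34},M^{-78},0).
\]
Note that $\veps_{k+1}\leq M^{-10}\veps_k^2$. The \emph{weight} $w(T)$ of a remaining bundle $T$ is the product, over its open pairs, of $\Lambda$ times the diameter. Let $W$ be the total weight.
Two bundles, possibly equal, are \emph{neighbors} if they have open pairs within distance $4\theta$ of each other. Let $\mathcal E_k$ be the sum of $w(T)w(T')$ over the ordered pairs of neighbors that both have at least $k$ open pairs.
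We maintain the inequality
\[
\Phi=M^{-9}W+\sum_{k=1}^4\mathcal E_k/\veps_k^2\leq1.
\]
It holds at the start if $c_0$ is small.

\paragraph{One step}
For a point $o$, let $\alpha(T)$ be the distance from $o$ to the nearest open pair of $T$. Only one pair of $T$ can be at finite distance from $o$. The phase continues as long as there is a point $o$ for which the bundles with
$\alpha(T)\leq\theta$ have total weight at least $M^{-170}$. Fix such a point. We look for a radius $r\in[\theta,2\theta]$, so the new part will be non-empty and of diameter at most $1$.

If $B(o,r)$ contains exactly one point of an open pair of $T$, let $n_r(T)$ be the weight of $T$ without that pair. Otherwise put $n_r(T)=0$. The weight after the step is
\begin{equation}\label{eq_newweight}
w'(T)=w(T)\mathbf 1[r<\alpha(T)]+n_r(T).
\end{equation}
We have $n_r(T)=0$ for $r<\alpha(T)$, and $\int n_r(T)\,dr\leq w(T)/\Lambda$.

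Let $Y_k(r)$ be the sum of $n_r(T)$ over the bundles that have at least $k$ open pairs before the step.
The bundles with $\alpha(T)\leq2\theta$ are mutual neighbors. So those with at least $k$ open pairs weigh at most $\sqrt{\mathcal E_k}\leq\veps_k$ in total, and $\int_\theta^{2\theta}Y_k\leq\veps_k\theta/M$.
Call $r\in[\theta,2\theta]$ \emph{allowed} if $Y_k(r)\leq\veps_k$ for all $k$. The allowed radii have measure at least $\theta/2$. They never split the last open pair of a bundle, as that would give $n_r(T)=1>\veps_1$.

Let $r$ be the first point of a Poisson process of rate $\Lambda/2$ on the allowed radii. With probability at most $e^{-M/4}$ there is no such point, and then we formally put $r=\infty$ and $w'=n_r=0$. We have
\begin{equation}\label{eq_hazard}
\E\,n_r(T)\leq\tfrac12w(T)\Pr[r\geq\alpha(T)].
\end{equation}
Let $K\geq M^{-170}/2$ be the sum of the right-hand sides over all $T$. By \eqref{eq_newweight}, the new total weight has mean at most $W-K$.

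Next, let $T,T'$ be neighbors with $\alpha(T)\leq\alpha(T')$. Then
\[
w'(T)w'(T')\leq w'(T)w(T')+n_r(T)n_r(T'),
\]
and by \eqref{eq_hazard} the first term on the right has mean at most $w(T)w(T')$. The second term enters the new value $\mathcal E_k'$ only if both bundles had at least $k+1$ open pairs. No new neighbors arise. Hence
\[
\E\,\mathcal E_k'\leq\mathcal E_k+\E\,Y_{k+1}(r)^2\leq\mathcal E_k+\veps_{k+1}K.
\]
Altogether the new potential satisfies
\[
\E\,\Phi'\leq\Phi-K(M^{-9}-3M^{-10})\leq1-M^{-180}\leq\Pr[r<\infty].
\]
So some allowed radius gives $\Phi'\leq1$, and we use it.

\paragraph{Changing the phase}
When the phase ends, the neighbors of any bundle in the sense of the next phase have total weight at most $8M^{-170}$, because the next value of $4\theta$ is the present value of $\theta$.
Passing to the next phase multiplies each weight by at most $16^4$. The potential becomes at most
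\[
(4M)^{-9}\cdot16^4M^9+4\,(4M)^{156}\cdot16^8\cdot M^9\cdot8M^{-170}=\tfrac14+O(M^{-5})\leq1.
\]
Eventually $\Lambda$ is so large that every remaining bundle has weight at least $1$. At the end of that phase no bundle remains. We make each unassigned point a part of its own. \qed

\section*{Degenerate drawings and other questions}
\begin{enumerate}
\item We have not removed the logarithms for degenerate drawings, except in the case $\alpha=1$ of Theorem~\ref{thm_sparse}. Non-degeneracy is used only to attach a single vector $x_p$ to each space crossing.
Is $\crn_4^*(G)=O(\crn_4(G))$?
\item As in the definition in \cite{bh}, a quadruple of edges with several transversals counts several times. The proof of Proposition~\ref{prop_main}(a) is unchanged if it counts only once. Does part (b) also hold for that count?
\item Is $\crn(G)\leq C\sqrt{\crn_4^*(G)}+C\ssqd(G)$ for all graphs?
\end{enumerate}

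\end{document}
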